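\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\B}{\{0,1\}}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\C}{C}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{A simpler proof that randomized and quantum queries\\ beat certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-David and Kothari recently found a total Boolean function $f$ with
$\R(f)=\tO(\sqrt{\C(f)})$ and $\Q(f)=\tO(\C(f)^{1/4})$. We prove their theorem
with a simpler function and a shorter argument. The certificate bound is a
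pigeonhole argument, the randomized algorithm is a single knockout tournament,
and the quantum bound comes from an explicit dual adversary solution, with no
search or sink-finding subroutines.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We use the standard notation of query complexity, as surveyed in \cite{BdW02}:
$\C(f)$ is the certificate complexity of $f$, and $\R(f)$ and $\Q(f)$ are its
randomized and quantum query complexities with error $1/3$. This note gives a
new proof of the following theorem of Ben-David and Kothari~\cite{BK26}.

\begin{theorem}\label{thm:main}
For every $n\ge 1$, some total Boolean function $f$ on $\tO(n^3)$ bits has
$\C(f)=\Omega(n^2)$, $\R(f)=\tO(n)$, and $\Q(f)=\tO(\sqrt n)$.
\end{theorem}

Neither exponent can be improved, since total functions satisfy
$\C(f)=O(\R(f)^2)$ and $\C(f)=O(\Q(f)^4)$.

The function in \cite{BK26} has $2n^2$ possible champions, each with a separate
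proposal card. Its algorithms sample a shortlist, run a tournament on it, and
check the winner's card. In the quantum case, this takes a king-finding
algorithm and three Grover searches, one of which contains a binary search. Our
function has $n$ possible champions and no cards, so there is no shortlist to
sample. Moreover, our quantum argument never looks for the champion. It only
uses the fact that, in a round robin, few players can have few losses. Its one
tool is the dual adversary bound, whose short proof is recalled in
Appendix~\ref{app:adv}, so the note is self-contained.

\section{Function and separation}
\label{sec:RvsC}

Picture a round robin among $n$ chess players. Each player $c$ has a game
against every $d\in[n]$, where $d=c$ is a practice game that we include to keep
the notation uniform. Each player also owns a stopwatch, which adds up the
lengths of their games in the order $d=1,\dots,n$ and can only count to $2n$
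minutes. For example, after games of lengths $1,3,1,2$ it shows $1,4,5,7$.

Every game has a scoresheet with one line per minute. If the game ends in
minute $t$, the winner ticks line $t$ and writes their name and stopwatch
reading on that line. A champion is a player who wins all $n$ games and records
all the readings correctly.

\paragraph{Formal definition.}
The case $n=1$ is trivial, so let $n\ge2$. For every set $\{c,d\}$ with
$c,d\in[n]$, including $c=d$, the input contains a \emph{sheet} of $n$ lines. A
line consists of a \emph{flag} bit and a \emph{label} of
$m=\lceil\log_2(2n^2)\rceil$ bits. Labels are decoded by a fixed surjection
$\B^m\to[n]\times[2n]$. In total there are $O(n^3\log n)$ bits.

To \emph{read} the sheet $\{c,d\}$, query its flags in order until one equals
$1$, and then query the label on that line. We call the number of this line
$t_{cd}$. The label specifies the \emph{winner} of the sheet, in $[n]$, and a
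reading $s_{cd}\in[2n]$. A sheet whose flags are all $0$ has no winner. We put
$s_{c,0}=0$.

For $c,d\in[n]$, the \emph{test} $T_{cd}$ is the decision tree that reads the
sheet $\{c,d\}$ and, if $d>1$, the sheet $\{c,d-1\}$. It accepts if and only if
$c$ is the winner of each sheet read and
\begin{equation}\label{eq:clock}
    s_{cd}=s_{c,d-1}+t_{cd}.
\end{equation}
Player $c$ is a \emph{champion} if $T_{c1},\dots,T_{cn}$ all accept, and $f$
asks whether there is a champion:
\[
    f=\bigvee_{c\in[n]}\ \bigwedge_{d\in[n]} T_{cd}.
\]
This is a total function. Theorem~\ref{thm:main} follows from
Lemmas~\ref{lem:R}, \ref{lem:C0}, and~\ref{lem:Q} below.

\begin{lemma}\label{lem:basic}
If $c\neq d$, then $T_{cd}$ or $T_{dc}$ rejects, so no input has two champions.
A champion $c$ satisfies $\sum_d t_{cd}\le 2n$.
\end{lemma}

\begin{proof}
The sheet $\{c,d\}$ has at most one winner. For a champion, summing
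\eqref{eq:clock} over $d$ gives $\sum_d t_{cd}=s_{cn}\le 2n$.
\end{proof}

\begin{lemma}\label{lem:R}
A knockout with time limits gives $\R(f)=O(n\log n)$.
\end{lemma}

\begin{proof}
We play rounds $k=n-1,\dots,1$, where round $k$ starts with $k+1$ players.
Choose a uniformly random ordered pair $(c,d)$ of distinct remaining players.
Read their sheet, but give up if this needs more than $6n/k$ flags. If we see
that $c$ is the winner, eliminate $d$. In every other case, eliminate $c$.

Then read the $n$ sheets of the last player, and accept if that player is a
champion. If this needs more than $2n$ flags in total, stop and reject, which
is correct by Lemma~\ref{lem:basic}. Altogether we query at most
$\sum_{k<n}6n/k+2n$ flags and $2n$ labels, which is $O(n\log n)$ bits.

The algorithm errs only if it eliminates a champion $c$. Since $c$ wins all of
its sheets, this requires choosing a pair $(c,d)$ in a round $k>6n/t_{cd}$. A
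given pair is chosen in round $k$ with probability at most $\frac1{k(k+1)}$, so
the error probability is at most
\[
    \sum_{d}\ \sum_{k>6n/t_{cd}}\Bigl(\frac1k-\frac1{k+1}\Bigr)
    \le\sum_d\frac{t_{cd}}{6n}\le\frac13. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:C0}
The all-zero input is hard to certify: $\C(f)\ge n^2/2$.
\end{lemma}

\begin{proof}
The all-zero input has no champion. Fix any set of fewer than $n^2/2$ of its
bits. Each sheet belongs to at most two players, so some player $c$ has
$\sum_d z_d<n$, where $z_d$ counts the fixed bits on the sheet $\{c,d\}$. On
that sheet, the first line with no fixed bit has number $t_d\le z_d+1\le n$.
For each $d$, set the flag of this line to $1$ and its label to
$(c,\,t_1+\dots+t_d)$. Such a label exists because $\sum_d t_d<2n$. Now $c$ is
a champion and no fixed bit has changed, so the fixed bits were not a
certificate.
\end{proof}

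\section{Quantum algorithm}
\label{sec:quantum}

\begin{lemma}\label{lem:Q}
The same function has $\Q(f)=O(\sqrt n\,\log^{3/2}n)$.
\end{lemma}

We use the dual adversary bound~\cite{Rei11,LMRSS11} in the form below.
Grouping the coordinates by input position gives the usual statement.

\begin{fact}\label{fact:adv}
Let $g$ be a nonconstant Boolean function. Let $V$ be a finite set in which
each element $v$ is assigned an input position, and write $x_v$ for the bit of
$x$ in that position. Suppose that for all $x\in g^{-1}(1)$ and
$y\in g^{-1}(0)$, the vectors $a_x,b_y\in\mathbb R^V$ have Euclidean norms
$\|a_x\|\le A$ and $\|b_y\|\le B$ and satisfy
\begin{equation}\label{eq:adv}
    \sum_{v\,:\,x_v\neq y_v}a_x(v)\,b_y(v)=1.
\end{equation}
Then $\Q(g)=O(AB)$.
\end{fact}

We prove Lemma~\ref{lem:Q} in three steps. Write $H_n=\sum_{k\le n}1/k$.

\paragraph{First step: counting failed tests.}
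On a $0$-input $y$, let $\ell_c\ge1$ be the number of tests among
$T_{c1},\dots,T_{cn}$ that reject. Sort the players by increasing $\ell_c$, and
let $c$ be the $k$-th. By Lemma~\ref{lem:basic}, the first $k$ players fail at
least $\binom k2$ tests between them, so $k\ell_c\ge\binom k2$. Hence
$k\le2\ell_c+1\le3\ell_c$, and
\begin{equation}\label{eq:harmonic}
    \sum_c\frac1{\ell_c}\le 3H_n.
\end{equation}

\paragraph{Second step: choosing the vectors.}
Let $V$ be the disjoint union of the query nodes of the trees $T_{cd}$, and
assign to each node the position it queries. Put $i(v)=i$ if $v$ queries the
flag on line $i$ of a sheet, and $i(v)=1$ if $v$ queries a label bit.

The vector $a_x$ is supported on the nodes that $x$ visits in the $n$ tests of
its champion. The vector $b_y$ is supported on the nodes that $y$ visits in the
tests that reject $y$. On these supports, the entries at a node $v$ of $T_{cd}$
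are
\[
    a_x(v)=\begin{cases}1&\text{if }x_v=0,\\ \sqrt{i(v)}&\text{if }x_v=1,\end{cases}
    \qquad\qquad
    b_y(v)=\frac1{\ell_c}\cdot
    \begin{cases}1/\sqrt{i(v)}&\text{if }y_v=0,\\ 1&\text{if }y_v=1.\end{cases}
\]
To check \eqref{eq:adv}, let $c$ be the champion of $x$. The supports meet only
in the $\ell_c$ tests of $c$ that reject $y$. Each of these trees accepts $x$,
so it has exactly one node $v$ that both inputs visit and that has
$x_v\neq y_v$, namely the node where their paths part. At this node
$a_x(v)b_y(v)=1/\ell_c$, whichever of the two bits is $1$. The sum is therefore
$1$.

\paragraph{Third step: bounding the norms.}
The tests of the champion $c$ of $x$ read each sheet $\{c,d\}$ at most twice.
One such read sees $t_{cd}-1$ flags equal to $0$, a flag equal to $1$ on line
$t_{cd}$, and $m$ label bits. By Lemma~\ref{lem:basic},
\[
    \|a_x\|^2\le 2\sum_d\bigl((t_{cd}-1)+t_{cd}+m\bigr)=O(n\log n).
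\]
On $y$, the rejecting tests of any player $c$ make at most $2\ell_c$ reads.
Apart from the factor $1/\ell_c^2$, one read contributes to $\|b_y\|^2$ at most
$H_n$ from flags equal to $0$, at most $1$ from a flag equal to $1$, and at
most $m$ from a label. By \eqref{eq:harmonic},
\[
    \|b_y\|^2\le\sum_c 2\ell_c\cdot\frac{H_n+1+m}{\ell_c^2}=O(\log^2n).
\]
Fact~\ref{fact:adv} now gives $\Q(f)=O(\sqrt n\,\log^{3/2}n)$. \qed

\subsection*{Related work}

Our function is adapted from that of Ben-David and Kothari~\cite{BK26}. We take
from them the use of one list per pair, won by its first nonblank entry, the
bound on the total delay, and the use of running totals to enforce that bound.
Lemma~\ref{lem:C0} is their averaging argument without the part about cards.
Our change is to store each running total in the winning entry itself, where a
short certificate cannot block it. This removes the cards and the $n$ athletes
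per country. Two players can then no longer be compared cheaply, and the time
limits of Lemma~\ref{lem:R} and the vectors of Section~\ref{sec:quantum} make
up for this.

Pairwise comparisons by first hit, with linear total cost, appear earlier in
Pabbaraju's unambiguous DNF~\cite{Pab26}, which sharpens a separation of Balodis
et al.~\cite{BBGJK23}. Independently of \cite{BK26}, Ambainis, Iraids, and
Kokainis~\cite{AIK26} obtained both separations from a variant of that DNF.
They use a probabilistic construction and, for the quantum bound, cheat sheets
and variable-time search. Their randomized algorithm is also a random knockout
with comparisons of varying cost. It achieves $\R=O(\sqrt{\C})$ for their DNF
with no logarithmic loss, which neither \cite{BK26} nor this note does.

The ingredients of Section~\ref{sec:quantum} also have precedents. Sun, Yao,
and Zhang~\cite{SYZ04} showed that a sink in a tournament can be detected with
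$\tO(\sqrt n)$ quantum queries. The count in the first step is Landau's
inequality for score sequences~\cite{Lan53}. Adversary solutions supported on
the paths of a decision tree appear in \cite{BT20,CMP22}, and
position-dependent weights for finding the first $1$ in a string appear in
\cite{Kot14}.

\subsection*{AI Acknowledgment}

The proof in this note was developed and written by an AI system, starting from
\cite{BK26}.

\begin{thebibliography}{BBGJK23}

\bibitem[AIK26]{AIK26}
A.~Ambainis, J.~Iraids, and M.~Kokainis.
Near-optimal separations of certificate complexity from randomized and quantum
query complexity. arXiv:2609.11664, 2026.

\bibitem[BBGJK23]{BBGJK23}
K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain, and R.~Kothari.
Unambiguous DNFs and Alon--Saks--Seymour.
\emph{SIAM Journal on Computing}, 2023. Conference version in FOCS 2021.

\bibitem[BdW02]{BdW02}
H.~Buhrman and R.~de Wolf.
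Complexity measures and decision tree complexity: a survey.
\emph{Theoretical Computer Science}, 288(1):21--43, 2002.

\bibitem[BK26]{BK26}
S.~Ben-David and R.~Kothari.
Randomized query complexity can beat certificate complexity.
arXiv:2609.15063, 2026.

\bibitem[BT20]{BT20}
S.~Beigi and L.~Taghavi.
Quantum speedup based on classical decision trees.
\emph{Quantum}, 4:241, 2020. arXiv:1905.13095.

\bibitem[CMP22]{CMP22}
A.~Cornelissen, N.~S. Mande, and S.~Patro.
Improved quantum query upper bounds based on classical decision trees.
arXiv:2203.02968, 2022.

\bibitem[Kot14]{Kot14}
R.~Kothari.
An optimal quantum algorithm for the oracle identification problem.
In \emph{STACS}, 2014.

\bibitem[Lan53]{Lan53}
H.~G. Landau.
On dominance relations and the structure of animal societies: III. The
condition for a score structure.
\emph{Bulletin of Mathematical Biophysics}, 15:143--148, 1953.

\bibitem[LMRSS11]{LMRSS11}
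T.~Lee, R.~Mittal, B.~W. Reichardt, R.~\v{S}palek, and M.~Szegedy.
Quantum query complexity of state conversion. In \emph{FOCS}, 2011.

\bibitem[Pab26]{Pab26}
C.~Pabbaraju.
Optimal unambiguous DNFs and Alon--Saks--Seymour. arXiv:2608.02533, 2026.

\bibitem[Rei11]{Rei11}
B.~W. Reichardt.
Reflections for quantum query algorithms. In \emph{SODA}, 2011. arXiv:1005.1601.

\bibitem[SYZ04]{SYZ04}
X.~Sun, A.~C. Yao, and S.~Zhang.
Graph properties and circular functions: how low can quantum query complexity
go? In \emph{CCC}, 2004.

\end{thebibliography}

\appendix

\section{The dual adversary bound}
\label{app:adv}

For completeness, here is a version of the standard two-reflection
argument~\cite{Rei11,LMRSS11}.

\begin{proof}[Proof of Fact~\ref{fact:adv}]
By Cauchy--Schwarz, $AB\ge1$. Rescale so that $\|a_x\|^2\le1/2$ and
$\|b_y\|^2\le2A^2B^2$. Take an orthonormal basis consisting of a vector $e$ and
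vectors $|v,0\rangle,|v,1\rangle$ for $v\in V$, and put
\[
    \alpha_x=\sum_v a_x(v)\,|v,x_v\rangle,\qquad
    \beta_y=\sum_v b_y(v)\,|v,1-y_v\rangle .
\]
By \eqref{eq:adv}, every $e+\alpha_x$ is orthogonal to every $e-\beta_y$. So
there is a reflection $P$, independent of the input, that fixes all the former
and negates all the latter. On input $z$, let $O_z$ negate the vectors
$|v,1-z_v\rangle$ and fix the rest of the basis. A controlled application of
$U=PO_z$ costs $O(1)$ queries.

Let $K=\lceil3AB\rceil$. Prepare a counter in the uniform superposition over
$0\le k<K$, apply $U^k$ to $e$, and accept if a measurement finds the counter
still in the uniform superposition. This takes $O(AB)$ queries and accepts with
probability $\|Me\|^2$, where $M=\frac1K\sum_{k=0}^{K-1}U^k$.

On a $1$-input $x$, the unitary $U$ fixes $e+\alpha_x$. Thus
$\langle e+\alpha_x,Me\rangle=1$, and
$\|Me\|^2\ge1/\|e+\alpha_x\|^2\ge2/3$. On a $0$-input $y$, we have
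$U(e+\beta_y)=P(e-\beta_y)=\beta_y-e$, so $2e=(I-U)(e+\beta_y)$. The sum
telescopes to $Me=\frac1{2K}(I-U^K)(e+\beta_y)$, and
$\|Me\|^2\le(1+2A^2B^2)/K^2\le1/3$.
\end{proof}

\end{document}
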